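\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfe}{\mathbf e}

\begin{document}

\title[No universal nuclear C*-algebra]{No universal nuclear C*-algebra
in an uncountable regular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
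Farah, Hirshberg and Vignati asked whether there is a universal nuclear
C*-algebra of density character $\aleph_1$. We prove in ZFC that there is none.
More generally, if $\lambda$ is uncountable and regular, or
$\lambda=\lambda^{\aleph_0}$, then no exact C*-algebra of density $\lambda$
contains all type I algebras of density $\lambda$. The method adapts Shelah's
criterion for non-existence, which combines weak guessing with domination of
functions. Some restriction on $\lambda$ is needed: universal nuclear and exact
algebras do exist in every strong limit cardinal of countable cofinality above a
strongly compact cardinal.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction, pg.~\pageref{s0}

\noindent \S1 \quad On cardinals $\lambda=\lambda^{\aleph_0}$, pg.~\pageref{s1}

\noindent \S2 \quad On chains of projections, pg.~\pageref{s2}

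\noindent \S3 \quad On successors of singulars and club guessing, pg.~\pageref{s3}

\noindent \S4 \quad On the spectrum, pg.~\pageref{s4}

\section{Introduction}\label{s0}

A member of a class of C*-algebras is \emph{universal in $\lambda$} if it has
density character $\lambda$ and every member of density at most $\lambda$ embeds
into it. By Kirchberg's theorem \cite{KP}, the Cuntz algebra $\mathcal O_2$ is
universal in $\aleph_0$, both for nuclear and for exact algebras. Farah,
Hirshberg and Vignati \cite{FHV} proved that every C*-algebra of density
$\aleph_1$ embeds into the Calkin algebra. So under CH the class of all
C*-algebras has a universal member in $\aleph_1$. They asked:

\begin{question}\label{q}
Is there a universal nuclear C*-algebra in $\aleph_1$? In which cardinals is
there a universal nuclear, or a universal exact, C*-algebra?
\end{question}

The negative results we know of do not use nuclearity or exactness. The club
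guessing method of Kojman and Shelah \cite{KS} was carried over to isometric
embeddings of Banach spaces by Shelah and Usvyatsov \cite{SU}. It needs a
cardinal $\nu$ with $\nu^+<\lambda<2^\nu$. So it says nothing on $\aleph_1$, on
successors of strong limit cardinals, or under GCH. For $\aleph_1$,
non-existence was known to be consistent, as in the Cohen model there is not even
a universal Banach space \cite{Dz}. We prove:

\begin{theorem}\label{main}
1) Let $\lambda>\aleph_0$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $\lambda$ is regular,
\item[(b)] $\lambda=\lambda^{\aleph_0}$,
\item[(c)] $\lambda<\aleph_\lambda$ and $\lambda$ is not a strong limit.
\end{enumerate}
Then for every exact C*-algebra $G$ of density $\le\lambda$, some type I (hence
nuclear) C*-algebra of density $\le\lambda$ does not embed into $G$.

\noindent
2) If $\lambda$ is a strong limit cardinal of cofinality $\aleph_0$ above a
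strongly compact cardinal, then both the nuclear and the exact C*-algebras have
a universal member in $\lambda$.
\end{theorem}

So the first part of \ref{q} has a negative answer in ZFC, and the second part
is answered for all regular cardinals. Under GCH, above a strongly compact
cardinal, there is a universal member in $\lambda$ exactly when
$\cf(\lambda)=\aleph_0$. Some singular cardinals remain open, see \ref{open}.

\begin{discussion}
1) Our starting point is Shelah's criterion \cite{Sh1164}, proved there for an
equivalence relation with a family of choice functions. One fixes $\lambda$
sequences of small sets which guess embeddings in a weak sense. Along each
sequence, each element of the alleged universal model defines a function. If the
bounding or dominating number exceeds $\lambda$, some function escapes all of
them. The model which does not embed gets, for each sequence, new elements which
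follow the escaping function.

Both the guessing and the inequality are assumptions in \cite{Sh1164}, and we
need substitutes that hold in ZFC. The first is that exactness itself bounds
certain functions attached to tuples of $G$ (Claim \ref{bound}). This suffices
when full guessing is available, and we give that transparent case first, in
\S1. Below the continuum (\S2) we let the new elements act on larger and larger
matrices along a ladder, and recover the function exactly. In \S3 the whole
scheme is needed: there the guessing is weak but provable, and the dominating
number is replaced by the cofinality of a product of regular cardinals.

2) We borrow several other ideas. The use of non-amalgamation in \S1, and of a
compact cardinal in \S4, follows the work of Grossberg and Shelah on locally
finite groups \cite{GS}. The prediction in \S1 is the simplest of Shelah's black
boxes. Comparing two embeddings which agree at one point goes back to \cite{KS},
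and Claim \ref{KSclaim} is the argument of \cite{KS}, \cite{SU}, included for
completeness. Separating continuum many objects by tensor norms of generic
matrices is in the spirit of Junge and Pisier \cite{JP}. Claim \ref{guess} is a
variant of the off-center club guessing of Eisworth and Shelah \cite{ES}.
\end{discussion}

\subsection{Preliminaries}

\begin{notation}
1) For every limit ordinal $\beta$ under consideration fix a club $C_\beta$ of
$\beta$ of order type $\cf(\beta)$. Let
$S^\beta_\omega=\{j<\beta:\cf(j)=\aleph_0\}$. For a club $E$, let $\acc(E)$ be
the club of its limit points.

\noindent
2) ``Algebra'' means C*-algebra. An embedding is an injective $*$-homomorphism,
not necessarily unital. The tensor product $\otimes$ is the minimal one. The
matrix units of $M_n$ are $e_{ab}$, and the basis vectors of $\mathbb C^n$ are
$\bfe_a$. Recall that an embedding $H\to G$ induces an isometry
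$M_n\otimes H\to M_n\otimes G$.

\noindent
3) The algebra $G$ always acts faithfully on a Hilbert space, and $1$ is the
identity operator. $G$ is \emph{exact} if
$(P\otimes G)/(J\otimes G)=(P/J)\otimes G$ canonically, for every algebra $P$
and closed ideal $J$ of $P$.
\end{notation}

We use the following standard facts, see \cite{Bl}, \cite{BO}.

\begin{fact}\label{std}
1) Type I algebras are nuclear, and nuclear algebras are exact.

\noindent
2) An algebra all of whose irreducible representations are finite dimensional
is of type I. So is $Z\otimes\mathcal K$, for $Z$ commutative and $\mathcal K$
the compact operators on any Hilbert space. If an ideal $K$ and the quotient
$H/K$ are of type I, then so is $H$.

\noindent
3) The nuclear algebras are closed under $c_0$-sums and under closures of
increasing unions. An algebra is nuclear iff each countable subset lies in a
separable nuclear subalgebra. The same holds for ``exact''.
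\end{fact}

Let $g_0,\dots,g_8$ be free generators of the free group $F_9$, and let $L$ be
its left regular representation.

\begin{fact}[Haagerup and Thorbj{\o}rnsen {\cite[Theorem 8.2]{HT}}]\label{HT}
There are unitary representations $\pi_n:F_9\to M_n$, $n\ge1$, such that
$\lim_n\|\pi_n(x)\|=\|L(x)\|$ for every $x\in\mathbb C[F_9]$.
\end{fact}

\begin{definition}
A \emph{colour} is a number $\iota<9$. Let $U_{n,\iota}=\pi_n(g_\iota)$, and let
$\bar U_{n,\iota}$ be its entrywise conjugate. An operator $d$ \emph{acts as
$\iota$} on a tuple $(y_1,\dots,y_n)$ of vectors, or of operators, when
\[ dy_a=\sum_{b=1}^n\bar U_{n,\iota}(b,a)\,y_b\qquad(a=1,\dots,n). \]
\end{definition}

\begin{claim}\label{bound}
Let $G$ be exact and let $d_0,\dots,d_8\in G$ be contractions.

\noindent
1) The function $g(n)=\|\sum_{\iota<9}U_{n,\iota}\otimes d_\iota\|$ satisfies
$\limsup_n g(n)\le6$.

\noindent
2) For all large enough $n$ there are no vectors $y_a,y^\iota_a$
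($1\le a\le n$, $\iota<9$) such that:
\begin{enumerate}
\item[(a)] $y_1,\dots,y_n$ are orthonormal,
\item[(b)] $\|y^\iota_a-y_a\|\le1/10$ for all $a,\iota$,
\item[(c)] $d_\iota$ acts as $\iota$ on $(y^\iota_1,\dots,y^\iota_n)$ for all
$\iota$.
\end{enumerate}
\end{claim}

\begin{proof}
1) Let $P=\prod_nM_n$, $J=\bigoplus_nM_n$ and $U_\iota=(U_{n,\iota})_n\in P$.
The norm of $\sum_\iota U_\iota\otimes d_\iota$ modulo $J\otimes G$ is
$\limsup_ng(n)$, as the finite sums of the units of the $M_n$ form an
approximate unit of $J$. By \ref{HT}, $L(g_\iota)\mapsto U_\iota+J$ embeds
$C^*_r(F_9)$ into $P/J$. So by exactness
\[ \limsup_n g(n)=\Big\|\sum_\iota L(g_\iota)\otimes d_\iota\Big\|. \]
We finish by Haagerup's estimate. Let $P^\pm_\iota$ project onto the span of the
reduced words starting with $g_\iota^{\pm1}$. Then
$L(g_\iota)=P^+_\iota L(g_\iota)+L(g_\iota)P^-_\iota$. The nine first summands
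have orthogonal ranges, and the nine second summands have orthogonal initial
spaces. So the norm is at most $\sqrt9+\sqrt9$.

2) Given such vectors, let $\xi=n^{-1/2}\sum_a\bfe_a\otimes y_a$, and define
$\xi^\iota$ in the same way from the $y^\iota_a$. Then $\|\xi\|=1$ and
$\|\xi-\xi^\iota\|\le1/10$. By (c) and $U_{n,\iota}U_{n,\iota}^*=1$, the
contraction $U_{n,\iota}\otimes d_\iota$ fixes $\xi^\iota$, so it moves $\xi$ by
at most $1/5$. Hence $g(n)\ge 9\cdot\frac45>7$. By part (1) this happens for
only finitely many $n$.
\end{proof}

\section{On cardinals $\lambda=\lambda^{\aleph_0}$}\label{s1}

Here we can guess an embedding exactly on a sequence of matrix algebras.

\begin{theorem}\label{full}
If $\lambda=\lambda^{\aleph_0}$ and $G$ is exact of density $\le\lambda$, then
some type I algebra of density $\le\lambda$ does not embed into $G$.
\end{theorem}

\begin{proof}
Let $X$ be the set of finite tuples from $G$. As $|G|\le\lambda^{\aleph_0}$, we
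have $|{}^\omega X|\le\lambda$. Call $\sigma\in{}^\omega X$ a \emph{guess} if
for every $n\ge1$, $\sigma(n)$ is a tuple $(v_1,\dots,v_n)$ such that
$v_a^*v_b=0$ for $a\ne b$, and all the $v_a^*v_a$ equal one non-zero projection.
\begin{enumerate}
\item[$(*)_1$] For every guess $\sigma$ there is a colour $\iota(\sigma)$ such
that no contraction of $G$ acts as $\iota(\sigma)$ on all the $\sigma(n)$,
$n\ge1$.
\end{enumerate}
[Why? Otherwise we have a contraction $d_\iota$ for each colour. Given $n$, let
$\sigma(n)=(v_1,\dots,v_n)$ and let $\zeta$ be a unit vector in the range of
$v_1^*v_1$. The vectors $y_a=y_a^\iota=v_a\zeta$ contradict \ref{bound}(2).]

Let $s$ range over the non-empty finite sequences from $X$, and let $|s|$ be the
length of $s$. We work in $\prod_sM_{|s|}$.
\begin{enumerate}
\item[$(*)_2$] For a guess $\sigma$, let $d_\sigma$ be
$\bar U_{n,\iota(\sigma)}$ at $s=\sigma\rest n$ for every $n\ge1$, and $0$
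elsewhere. Let $H$ be generated by $K=\bigoplus_sM_{|s|}$ and all the
$d_\sigma$.
\end{enumerate}
The $d_\sigma$ are normal, and any two of their supports have finite
intersection. So $H/K$ is commutative, and $H$ is of type I and of density
$\le\lambda$.

Suppose $f$ embeds $H$ into $G$. Let $e^s_{ab}$ be the matrix units at $s$.
Choose $\sigma(0)$ arbitrarily, and for $n\ge1$ let
$\sigma(n)=(f(e^{\sigma\rest n}_{a1}):1\le a\le n)$. Then $\sigma$ is a guess,
and $f(d_\sigma)$ acts as $\iota(\sigma)$ on each $\sigma(n)$, $n\ge1$. This
contradicts $(*)_1$.
\end{proof}

\section{On chains of projections}\label{s2}

When $\lambda<\lambda^{\aleph_0}$ we can list only approximations to the
elements of $G$. So we need invariants which survive a fixed error. Exactness is
not used in this section.

\begin{convention}\label{conv}
In \S2 and \S3, $\eps=10^{-4}$ and $\langle z_\gamma:\gamma<\lambda\rangle$ is
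dense in $G$. For $x\in G$ let $x^\circ$ be the first $\gamma$ with
$\|x-z_\gamma\|<\eps$. So $x^\circ=y^\circ$ implies $\|x-y\|<2\eps$.
\end{convention}

\begin{definition}\label{chain}
Let $\chi$ be regular uncountable.

\noindent
1) A \emph{$\chi$-chain} is a non-decreasing sequence
$\bar p=\langle p_\alpha:\alpha<\chi\rangle$ of projections of $G$. For an
interval $I=[\alpha,\beta)$ with $\beta<\chi$, let $p_I=p_\beta-p_\alpha$.

\noindent
2) For a sequence $\bar x=\langle x_\gamma:\gamma<\chi\rangle$ in $G$, let
$E(\bar p,\bar x)$ be the set of limit ordinals $\beta<\chi$ such that:
\begin{enumerate}
\item[(a)] for unboundedly many $\alpha<\beta$ there is $\gamma<\beta$ with
$\|p_\alpha-x_\gamma\|<\eps$,
\item[(b)] for $\gamma<\beta$, if $\|(1-p_\alpha)x_\gamma\|<3\eps$ for some
$\alpha<\chi$, then this holds for some $\alpha<\beta$.
\end{enumerate}
This is a club of $\chi$ provided that (a) holds for $\beta=\chi$. If
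$\chi=\lambda$ and $\bar x$ is the dense sequence from \ref{conv}, we denote
this club by $E(\bar p)$.
\end{definition}

\begin{claim}\label{inter}
Assume $\bar p,\bar p'$ are $\chi$-chains,
$\beta\in E(\bar p,\bar x)\cap E(\bar p',\bar x)$, $\beta\le\delta<\chi$ and
$\|p_\delta-p'_\delta\|<2\eps$. Let $\alpha<\beta$. Then for every large enough
$\alpha'<\beta$:
\begin{enumerate}
\item[(a)] $\|(1-p'_{\alpha'})p_\alpha\|<4\eps$,
\item[(b)] there is $\gamma\in(\alpha,\beta)$ such that
$\|(1-p_{[\alpha,\gamma)})\,p'_{\{\alpha'\}}\|<8\eps$.
\end{enumerate}
\end{claim}

\begin{proof}
For (a) we may increase $\alpha$, so assume $\|p_\alpha-x_\xi\|<\eps$ with
$\xi<\beta$. As $(1-p'_\delta)p_\alpha=(p_\delta-p'_\delta)p_\alpha$, we get
$\|(1-p'_\delta)x_\xi\|<3\eps$. By \ref{chain}(2)(b) the same holds with some
$\alpha'<\beta$ in place of $\delta$, hence with every larger $\alpha'$. This
gives (a).

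For (b), let $\alpha'$ satisfy (a) and let $q=p'_{\alpha'+1}-p'_{\alpha'}$. As
$q\le1-p'_{\alpha'}$, we have $\|p_\alpha q\|<4\eps$. Applying (a) with the
chains interchanged, we find $\gamma\in(\alpha,\beta)$ with
$\|(1-p_\gamma)p'_{\alpha'+1}\|<4\eps$, so $\|(1-p_\gamma)q\|<4\eps$. Now use
$1-p_{[\alpha,\gamma)}=p_\alpha+(1-p_\gamma)$.
\end{proof}

Let $k_n=100^{n+2}$ and $[k]=\{1,\dots,k\}$.

\begin{claim}\label{matrices}
There are real symmetric contractions $A_n\in M_{k_n}$, $n<\omega$, such that:
\begin{enumerate}
\item[(a)] all entries of $A_n$ are $\pm1/(10\sqrt{k_n})$,
\item[(b)] if $m\ne n$ and $\phi:[k_m]\to[k_n]$ is non-decreasing, then the
matrix $\big(A_n(\phi(a),\phi(b))\,A_m(a,b)\big)_{a,b\in[k_m]}$ has norm
$\le10^{-3}$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $X$ be a uniformly random symmetric $k\times k$ matrix of signs.
\begin{enumerate}
\item[$(*)$] The probability that $\|X\|>10\sqrt k$ is at most $2\cdot50^{-k}$.
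\end{enumerate}
[Why? For a real unit vector $u$, $\langle Xu,u\rangle$ is a combination of
independent signs whose squared coefficients sum to at most $2$. By Hoeffding's
inequality, $|\langle Xu,u\rangle|>5\sqrt k$ has probability at most
$2e^{-25k/4}$. The unit sphere has a $\frac14$-net of at most $9^k$ points, and
$\|X\|$ is at most twice the maximum of $|\langle Xu,u\rangle|$ on the net.
Lastly, $9e^{-25/4}<1/50$.]

By induction on $m$ choose a symmetric sign matrix $X_m$ of size $k_m$ such that
$X_m$ has norm $\le10\sqrt{k_m}$, and so does
$\big(X_n(\phi(a),\phi(b))X_m(a,b)\big)_{a,b}$ for all $n<m$ and all
non-decreasing $\phi$. This involves at most $1+m4^{k_m}\le8^{k_m}$ matrices.
For a random $X_m$ each of them is uniformly distributed, so by $(*)$ the choice
is possible.

Let $A_m=X_m/(10\sqrt{k_m})$. If $m>n$, the norm in (b) is at most
$1/(10\sqrt{k_n})\le10^{-3}$. If $m<n$, it is at most $k_m$ times the absolute
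value of an entry, which is $\frac1{100}\sqrt{k_m/k_n}\le10^{-3}$.
\end{proof}

\begin{theorem}\label{small}
If $\aleph_0<\lambda=\cf(\lambda)<2^{\aleph_0}$ and $G$ has density
$\le\lambda$, then some type I algebra of density $\le\lambda$ does not embed
into $G$.
\end{theorem}

\begin{proof}
For $\delta\in S^\lambda_\omega$ let $\langle\delta_n:n<\omega\rangle$ list
$C_\delta$ in increasing order.
\begin{enumerate}
\item[$(*)_1$] For non-empty $\eta\subseteq\omega$, an \emph{$\eta$-block} is a
triple $(\delta,n,\bar\alpha)$ with $\delta\in S^\lambda_\omega$, $n\in\eta$ and
$\delta_n\le\alpha_1<\dots<\alpha_{k_n}<\delta$. In the product of the $M_{k_n}$
over all $\eta$-blocks, let $H_\eta$ be generated by:
\begin{enumerate}
\item[(a)] $r_\alpha$ for $\alpha<\lambda$, which at $(\delta,n,\bar\alpha)$ is
the projection onto the span of $\{\bfe_a:\alpha_a<\alpha\}$,
\item[(b)] $q_\delta$ and $d_\delta$ for $\delta\in S^\lambda_\omega$, which are
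$1$ and $A_n$ respectively at each block $(\delta,n,\bar\alpha)$, and vanish at
the blocks with another first coordinate.
\end{enumerate}
\item[$(*)_2$] $H_\eta$ is of type I and of density $\le\lambda$.
\end{enumerate}
[Why? Let $\pi$ be an irreducible representation. The $q_\delta$ are pairwise
orthogonal central projections. If $\pi$ kills all of them, its image is
commutative. Otherwise $\pi(q_\delta)=1$ for a unique $\delta$. Then
$\pi(d_{\delta'})=0$ for $\delta'\ne\delta$, and $\pi(r_\alpha)=1$ for
$\alpha\ge\delta$. If $\pi(r_\alpha)=0$ for all $\alpha<\delta$, the image is
again commutative, since $d_\delta$ is self-adjoint. If not, then
$\pi(q_\delta r_{\delta_N})\ne0$ for some $N$, so $\pi$ is irreducible on the
ideal generated by $q_\delta r_{\delta_N}$. This ideal vanishes at all blocks
with $n\ge N$, so $\pi$ has dimension at most $k_N$. Now use \ref{std}(2).]

Suppose that $f_\eta$ embeds $H_\eta$ into $G$ for every $\eta$. Let
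$\bar p^\eta=\langle f_\eta(r_\alpha):\alpha<\lambda\rangle$. Choose
$\delta\in S^\lambda_\omega\cap E(\bar p^\eta)$, and attach to $\eta$ the triple
$(\delta,(p^\eta_\delta)^\circ,f_\eta(d_\delta)^\circ)$. There are only
$\lambda<2^{\aleph_0}$ triples, so we get a contradiction once we show that the
triple determines $\eta$.

So let $\eta,\eta'$ have the same triple and let $n\in\eta'\setminus\eta$. Write
$\bar p,\bar p'$ for the two chains. Applying \ref{inter}(b) $k_n$ times with
$\beta=\delta$, we choose $0=\gamma_0<\dots<\gamma_{k_n}<\delta$ and
$\delta_n\le\alpha'_1<\dots<\alpha'_{k_n}<\delta$ such that, with
$I_a=[\gamma_{a-1},\gamma_a)$,
\[ \|(1-p_{I_a})\,p'_{\{\alpha'_a\}}\|<8\eps\qquad(a\in[k_n]). \]
In $M_{k_n}\otimes G$ let
\[ Q=\sum_ae_{aa}\otimes p_{I_a},\quad
   Q'=\sum_ae_{aa}\otimes p'_{\{\alpha'_a\}},\quad
   T=A_n\otimes f_\eta(d_\delta),\quad T'=A_n\otimes f_{\eta'}(d_\delta). \]
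\begin{enumerate}
\item[$(*)_3$] $\|Q'T'Q'\|\le\|QTQ\|+18\eps$.
\end{enumerate}
[Why? We have $\|T\|\le1$ and $\|T-T'\|<2\eps$. As $Q,Q'$ are diagonal,
$\|Q'-QQ'\|<8\eps$.]
\begin{enumerate}
\item[$(*)_4$] $\|Q'T'Q'\|\ge10^{-2}$.
\end{enumerate}
[Why? Compute in $M_{k_n}\otimes H_{\eta'}$, at the block
$(\delta,n,\bar\alpha')$. There $Q'$ projects onto the span of the vectors
$\bfe_a\otimes\bfe_a$. The compression of $A_n\otimes A_n$ to this span has all
its entries equal to $1/(100k_n)$.]
\begin{enumerate}
\item[$(*)_5$] $\|QTQ\|\le10^{-3}$.
\end{enumerate}
[Why? Compute in $M_{k_n}\otimes H_\eta$. Only blocks $(\delta,m,\bar\alpha)$
contribute, and $m\ne n$ as $n\notin\eta$. Let $\phi(b)=a$ if $\alpha_b\in I_a$,
and $\phi(b)=k_n$ if $\alpha_b\ge\gamma_{k_n}$. At this block $Q$ projects onto
the span of the $\bfe_{\phi(b)}\otimes\bfe_b$ with $\alpha_b<\gamma_{k_n}$. So
the compression of $A_n\otimes A_m$ is a submatrix of the matrix in
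\ref{matrices}(b).]

Together these give $10^{-2}\le10^{-3}+18\cdot10^{-4}$, which is false.
\end{proof}

\begin{claim}\label{KSclaim}
Assume $\aleph_0\le\nu$, $\nu^+<\chi=\cf(\chi)\le\lambda<2^\nu$, and either
$\lambda=\chi$ or $\lambda<\aleph_\chi$. If $G$ has density $\le\lambda$, then
some commutative algebra of density $\chi$ does not embed into $G$.
\end{claim}

\begin{proof}
First,
\begin{enumerate}
\item[$(*)_1$] there is $\mathscr B\subseteq[\lambda]^\chi$ of cardinality
$\le\lambda$ such that every set in $[\lambda]^\chi$ meets some member of
$\mathscr B$ in $\chi$ points.
\end{enumerate}
[Why? We find such a family, of size $\le\lambda$, for each ordinal
$\alpha\in[\chi,\lambda]$, by induction. For $\alpha=\chi$ take $\{\chi\}$. If
$\alpha$ is not a cardinal use a bijection with $|\alpha|$. If $\alpha>\chi$ is
a cardinal then $\cf(\alpha)\ne\chi$, so the union of the earlier families
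works.]
\begin{enumerate}
\item[$(*)_2$] There is $\mathscr X\subseteq[\chi]^\nu$ of cardinality
$\le\chi$ such that every club of $\chi$ includes a member of $\mathscr X$.
\end{enumerate}
[Why? Let $\mathscr A$ consist of the sets $C_\delta\cap\alpha$ with
$\alpha<\delta<\chi$ and $\cf(\delta)=\nu^+$. They have size $\le\nu$, and every
club meets one of them in $\nu$ points. For a club $D$, try the family of those
$D\cap A$, $A\in\mathscr A$, which have size $\nu$. If this always fails, choose
a decreasing continuous sequence of clubs $\langle D_\xi:\xi\le\nu^+\rangle$,
with $D_{\xi+1}$ a counterexample for $D_\xi$. Take $A\in\mathscr A$ with
$|D_{\nu^+}\cap A|=\nu$. For some $\xi<\nu^+$ we have
$D_\xi\cap A=D_{\xi+1}\cap A$, a contradiction.]

For $X\in\mathscr X$ choose distinct $\beta_{X,\xi}\in X$, $\xi<\nu$, with
$\sup(X\cap\beta_{X,\xi})<\beta_{X,\xi}$. The intervals
$I_{X,\xi}=[\sup(X\cap\beta_{X,\xi}),\beta_{X,\xi})$ are pairwise disjoint. For
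$\eta\subseteq\nu$ let $H_\eta\subseteq\ell_\infty(\chi)$ be generated by the
characteristic functions $r_\alpha$ of $[0,\alpha)$, for $\alpha<\chi$, and
$d_X$ of $\bigcup_{\xi\in\eta}I_{X,\xi}$, for $X\in\mathscr X$.

Suppose $f_\eta$ embeds $H_\eta$ into $G$ for every $\eta$, and let
$p^\eta_\alpha=f_\eta(r_\alpha)$. The ordinals $(p^\eta_\alpha)^\circ$,
$\alpha<\chi$, are distinct, so $\chi$ of them lie in some $B\in\mathscr B$. Let
$\bar x_B$ be a list of $\{z_\gamma:\gamma\in B\}$ of length $\chi$, fixed in
advance. Choose $X\in\mathscr X$ included in the club $E(\bar p^\eta,\bar x_B)$,
and let $\delta=\sup X$.

As $\lambda<2^\nu$, two different sets $\eta,\eta'$ have the same
$(B,X,(p^\eta_\delta)^\circ,f_\eta(d_X)^\circ)$. Say $\xi\in\eta'\setminus\eta$.
By \ref{inter}(b) at $\beta_{X,\xi}$, there are an interval
$I\subseteq I_{X,\xi}$ and $\alpha'\in I_{X,\xi}$ such that $q=p^\eta_I$ and
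$q'=p^{\eta'}_{\{\alpha'\}}$ satisfy $\|(1-q)q'\|<8\eps$. Now $f_\eta(d_X)q=0$,
so
\[ 1=\|f_{\eta'}(d_X)q'\|\le\|f_\eta(d_X)(1-q)q'\|+2\eps<10\eps, \]
a contradiction.
\end{proof}

\section{On successors of singulars and club guessing}\label{s3}

In this section $\mu>\aleph_0$ is a strong limit cardinal of cofinality
$\aleph_0$, $\lambda=\mu^+$, and $\tau_i<\mu$ is regular uncountable for
$i<\omega$. We guess clubs by sequences $\langle u_i:i<\omega\rangle$ with
$|u_i|<\tau_i$. All we ask is that each $u_i$ contain a point of the club which
has large cofinality. We shall not know which point it is, and domination will
make up for this.

\begin{definition}
Let $D$ be a club of $\lambda$ consisting of limit ordinals, and let
$\delta\in D$. Let $W_i(D,\delta)$ be the smallest set $W$ such that:
\begin{enumerate}
\item[(a)] $\delta\in W$,
\item[(b)] if $\beta\in W$, $\cf(\beta)<\tau_i$ and
$\min D\le\alpha\in C_\beta$, then $\max(D\cap(\alpha+1))\in W$.
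\end{enumerate}
Let $u_i(D,\delta)=\{\beta\in W_i(D,\delta):\cf(\beta)\ge\tau_i\}$. This is a
subset of $\delta+1$, and it has cardinality $<\tau_i$ because $\tau_i$ is
regular uncountable.
\end{definition}

\begin{claim}\label{guess}
There is $D$ such that for every club $E$ of $\lambda$ there is $\delta\in D$
with $u_i(D,\delta)\cap E\ne\emptyset$ for all $i<\omega$.
\end{claim}

\begin{proof}
If not, choose a decreasing continuous sequence
$\langle D_\xi:\xi\le\omega_1\rangle$ of clubs of limit ordinals, with
$D_{\xi+1}$ a counterexample for $D_\xi$. Choose $\gamma_i\in D_{\omega_1}$ of
cofinality $\tau_i$, and $\delta\in D_{\omega_1}$ above all the $\gamma_i$.

Fix $i$. For $\xi<\omega_1$ we walk down from $\beta^\xi_0=\delta$, staying at
or above $\gamma_i$. If $\cf(\beta^\xi_l)\ge\tau_i$ we stop. Otherwise
$\beta^\xi_l>\gamma_i$, and we let
\[ \alpha=\min(C_{\beta^\xi_l}\setminus\gamma_i),\qquad
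   \beta^\xi_{l+1}=\max(D_\xi\cap(\alpha+1))\in[\gamma_i,\beta^\xi_l). \]
The walk is finite and ends in $u_i(D_\xi,\delta)$.

If $\beta^\xi_l$ is eventually constant as a function of $\xi$, then either the
walk eventually stops there, or $\beta^\xi_{l+1}$ is eventually non-increasing
and hence eventually constant. The eventual values decrease strictly with $l$.
So the whole walk is constant from some $\xi_i<\omega_1$ on, and its last point
then belongs to every $D_\xi$. For $\xi=\sup_i\xi_i$ we get
$u_i(D_\xi,\delta)\cap D_{\xi+1}\ne\emptyset$ for all $i$, a contradiction.
\end{proof}

\begin{theorem}\label{succ}
Assume $\cf(\prod_{i<\omega}\tau_i,\le)>\lambda$. If $G$ is exact of density
$\le\lambda$, then some type I algebra of density $\le\lambda$ does not embed
into $G$.
\end{theorem}

\begin{proof}
Fix $D$ as in \ref{guess} and write $u_i(\delta)=u_i(D,\delta)$. We first read
off $\lambda$ functions from $G$, then choose a function escaping them, and then
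build the algebra.
\begin{enumerate}
\item[$(*)_1$]
\begin{enumerate}
\item[(a)] For $\gamma<\lambda$ write $\gamma=\bigcup_{l<\omega}Y_{\gamma,l}$
with $|Y_{\gamma,l}|<\mu$.
\item[(b)] For $w\in[\omega_1]^{\aleph_0}$ fix pairwise disjoint sets
$w(i,n)\subseteq w$, for $i<\omega$ and $n\ge1$, with $|w(i,n)|=n$. We identify
$w(i,n)$ with $[n]$ in increasing order.
\item[(c)] A \emph{label} is a tuple $\ell=(w,h,\delta,\gamma_1,\gamma_2)$ such
that $w\in[\omega_1]^{\aleph_0}$, $h$ maps $w$ into some $Y_{\gamma,l}$,
$\delta\in D$ and $\gamma_1,\gamma_2<\lambda$.
\end{enumerate}
\end{enumerate}
As $\mu$ is a strong limit, there are $\lambda$ labels.
\begin{enumerate}
\item[$(*)_2$] For a label $\ell$ as above, $i<\omega$ and
$j\in S^\delta_\omega$, we say that the colour $\iota$ \emph{occurs at}
$(\ell,i,j)$ when in $G$ there are a $\lambda$-chain $\bar p$, projections
$q,e$, elements $v_a$ ($a\in w$) and a contraction $d$ such that:
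\begin{enumerate}
\item[(a)] $j\in E(\bar p)$, $p_\delta^\circ=\gamma_1$, $q^\circ=\gamma_2$ and
$v_a^\circ=h(a)$ for $a\in w$,
\item[(b)] $v_a^*v_a=e$, $v_a^*v_b=0$ for $a\ne b$, and $e$, $q$ and the
$p_\alpha$ all commute,
\item[(c)] for every $n\ge1$ there is $\alpha<j$ such that, whenever
$\alpha\le\alpha'<\gamma<j$, the projection $x=eqp_{[\alpha',\gamma)}$ is
non-zero and $d$ acts as $\iota$ on $(v_ax:a\in w(i,n))$.
\end{enumerate}
\item[$(*)_3$] Some colour does not occur at $(\ell,i,j)$. We call the first
such colour $F_{\ell,i}(j)$.
\end{enumerate}
[Why? Otherwise let $\bar p^\iota,q^\iota,e^\iota,v^\iota_a,d_\iota$ be
witnesses for $\iota<9$. Fix $n$, and let $\alpha<j$ be as in (c) for all nine
colours. By \ref{inter}(b) there are $\alpha'\in[\alpha,j)$ and intervals
$I_\iota=[\alpha,\gamma^\iota)$ with $\alpha<\gamma^\iota<j$ such that
\[ \|(1-p^\iota_{I_\iota})\,p^0_{\{\alpha'\}}\|<8\eps\qquad(\iota<9). \]
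Let $\zeta$ be a unit vector in the range of $e^0q^0p^0_{\{\alpha'\}}$, and let
$x^\iota=e^\iota q^\iota p^\iota_{I_\iota}$. By (a) we have
$\|q^\iota-q^0\|<2\eps$ and $\|v^\iota_a-v^0_a\|<2\eps$, so by (b) also
$\|e^\iota-e^0\|<4\eps$. Hence $\|\zeta-x^\iota\zeta\|<14\eps$. For
$a\in w(i,n)$ put $y_a=v^0_a\zeta$ and $y^\iota_a=v^\iota_ax^\iota\zeta$. The
$y_a$ are orthonormal, $\|y^\iota_a-y_a\|<16\eps$, and $d_\iota$ acts as $\iota$
on $(y^\iota_a)_a$. As $n$ was arbitrary, this contradicts \ref{bound}(2).]
\begin{enumerate}
\item[$(*)_4$] For $\beta<\lambda$ of uncountable cofinality, we can fix
functions $\bfc_{\beta,\xi}:S^\beta_\omega\to9$, for $\xi<\cf(\beta)$, such that
every $F:S^\beta_\omega\to9$ avoids at most eight of them. Here $F$
\emph{avoids} $\bfc$ when $\{j\in S^\beta_\omega:F(j)=\bfc(j)\}$ is not
stationary in $\beta$.
\end{enumerate}
[Why? By Solovay's theorem, split $S^\beta_\omega$ into stationary sets $T_s$
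indexed by the nine-element sets $s\subseteq\cf(\beta)$. On $T_s$ let
$\bfc_{\beta,\xi}$ be $|s\cap\xi|$ if $\xi\in s$, and $0$ otherwise. At each
$j\in T_s$ the functions indexed by $s$ take all nine values, so $F$ cannot
avoid them all.]
\begin{enumerate}
\item[$(*)_5$] For a label $\ell=(w,h,\delta,\gamma_1,\gamma_2)$ and $i<\omega$
let
\[ g_\ell(i)=\sup\{\xi<\tau_i: F_{\ell,i}\rest S^\beta_\omega
   \text{ avoids }\bfc_{\beta,\xi}\text{ for some }\beta\in u_i(\delta)\}. \]
\end{enumerate}
By $(*)_4$ and $|u_i(\delta)|<\tau_i$, we have $g_\ell\in\prod_i\tau_i$. So by
the assumption of the theorem:
\begin{enumerate}
\item[$(*)_6$] there is $g\in\prod_i\tau_i$ such that $g\nleq g_\ell$ for every
label $\ell$.
\end{enumerate}

For $\beta\in u_i(\delta)$ we have $\cf(\beta)>|u_i(\delta)|$. So the intervals
$(\sup(u_i(\delta)\cap\beta),\beta)$, for $\beta\in u_i(\delta)$, are non-empty
and pairwise disjoint. Hence:
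\begin{enumerate}
\item[$(*)_7$] for $\delta\in D$ and $i<\omega$ there is
$\bfc^{\delta,i}:S^\delta_\omega\to9$ which agrees with $\bfc_{\beta,g(i)}$ on a
final segment of $\beta$, for every $\beta\in u_i(\delta)$.
\end{enumerate}

Now we build the algebra. Let $\mathcal H=\ell_2(\omega_1\cup\{*\})$, with matrix
units $e_{ab}$, and let $R=[\omega_1]^{\aleph_0}\times D$. We work in the
algebra of bounded functions from $R\times\lambda$ to $B(\mathcal H)$,
identifying operators with constant functions.
\begin{enumerate}
\item[$(*)_8$]
\begin{enumerate}
\item[(a)] For $\alpha<\lambda$ and $t\in R$, let $r_\alpha$ and $q_t$ be the
characteristic functions of $R\times[0,\alpha)$ and of $\{t\}\times\lambda$. Let
$Z$ be the unital algebra they generate.
\item[(b)] Let $K\cong Z\otimes\mathcal K(\mathcal H)$ be the closed span of the
$ze_{ab}$, $z\in Z$.
\item[(c)] For $t=(w,\delta)\in R$, $i<\omega$ and $j\in S^\delta_\omega$ we
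define $d_{t,i,j}$. At $(t,\alpha)$ with $\alpha<j$, it is
$\bar U_{n,\bfc^{\delta,i}(j)}$ on $\ell_2(w(i,n))$ for each $n$ with
$1\le n\le|C_j\cap\alpha|$, and $0$ on the orthogonal complement of these
finitely many spaces. At all other points it is $0$.
\item[(d)] Let $H$ be generated by $Z$, $K$ and all the $d_{t,i,j}$.
\end{enumerate}
\item[$(*)_9$] $H$ is of type I and of density $\le\lambda$.
\end{enumerate}
[Why? The density is clear, and $Z$ is central. For each $n$, the set
$\{\alpha<j:|C_j\cap\alpha|\ge n\}$ is an interval. So $d_{t,i,j}e_{ab}$ and
$e_{ab}d_{t,i,j}$ lie in $K$, and $K$ is an ideal of $H$. Each $d_{t,i,j}$ is
normal, and two of them with different $(t,i)$ have orthogonal supports. If
$j<j'$, then $d_{t,i,j}=d_{t,i,j}r_j$, while $d_{t,i,j'}r_j\in K$ because
$C_{j'}\cap j$ is finite. So these two are orthogonal modulo $K$. Hence $H/K$ is
commutative, and \ref{std}(2) applies.]

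Suppose $f$ embeds $H$ into $G$. Let $p_\alpha=f(r_\alpha)$, $E=E(\bar p)$,
$e=f(e_{**})$, and $v_a=f(e_{a*})$ for $a<\omega_1$. The ordinals $v_a^\circ$
are bounded by some $\gamma<\lambda$. So for some $l$ and some
$w\in[\omega_1]^{\aleph_0}$, the function $h(a)=v_a^\circ$ maps $w$ into
$Y_{\gamma,l}$. By \ref{guess}, choose $\delta\in D$ such that every
$u_i(\delta)$ meets $\acc(E)$. Let $t=(w,\delta)$, $q=f(q_t)$ and
$\ell=(w,h,\delta,p_\delta^\circ,q^\circ)$.
\begin{enumerate}
\item[$(*)_{10}$] If $i<\omega$ and $j\in E\cap S^\delta_\omega$, then
$\bfc^{\delta,i}(j)\ne F_{\ell,i}(j)$.
\end{enumerate}
[Why? The objects just chosen, with $d=f(d_{t,i,j})$, witness that the colour
$\bfc^{\delta,i}(j)$ occurs at $(\ell,i,j)$. In $(*)_2$(c) take any $\alpha<j$
with $|C_j\cap\alpha|\ge n$.]

Let $i<\omega$, and choose $\beta\in u_i(\delta)\cap\acc(E)$. Then $E\cap\beta$
is a club of $\beta$. By $(*)_7$ and $(*)_{10}$, the function
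$F_{\ell,i}\rest S^\beta_\omega$ avoids $\bfc_{\beta,g(i)}$, so
$g(i)\le g_\ell(i)$. This holds for every $i$, contradicting $(*)_6$.
\end{proof}

\section{On the spectrum}\label{s4}

The assumption of \ref{succ} comes from pcf theory.

\begin{fact}[Shelah {\cite[Ch.~IX, 5.9]{Shg}}]\label{pcf}
If $\mu>\aleph_0$ is a strong limit cardinal of cofinality $\aleph_0$ and
$2^\mu>\mu^+$, then $\pp(\mu)>\mu^+$. In particular there are regular
uncountable $\tau_i<\mu$, $i<\omega$, with $\cf(\prod_i\tau_i,\le)>\mu^+$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Case (b) is \ref{full}.

For case (a), let $\lambda$ be regular. By \ref{full}, \ref{small} and
\ref{KSclaim} we may assume that $2^{\aleph_0}\le\lambda<\lambda^{\aleph_0}$,
and that $2^\nu\le\lambda$ whenever $\nu^+<\lambda$. As $\lambda$ is regular
uncountable, there is a cardinal $\mu<\lambda$ with $\mu^{\aleph_0}>\lambda$.
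Then $\mu>\aleph_0$ and $2^\mu>\lambda$, so $\lambda=\mu^+$. If $2^\nu\ge\mu$
for some $\nu<\mu$, then $\mu^{\aleph_0}\le2^\nu\le\lambda$, which is false. So
$\mu$ is a strong limit, and $\cf(\mu)=\aleph_0$ since $\mu^{\aleph_0}>\mu$. Now
apply \ref{pcf} and \ref{succ}.

In case (c) we may assume that $\lambda=\aleph_\xi$ is singular, with
$\xi<\lambda$. Choose $\nu$ with $\cf(\lambda)+|\xi|\le\nu<\lambda\le2^\nu$. By
K\"onig's theorem $2^\nu>\lambda$. Apply \ref{KSclaim} with $\chi=\nu^{++}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\kappa<\lambda$ be strongly compact. So a set of
$\mathbb L_{\kappa,\kappa}$-sentences has a model whenever each subset of size
$<\kappa$ has one. Let $\mathbf K$ be either of the two classes. We view an
algebra as a structure with $+,\cdot,{}^*$, the scalar multiplications, and
predicates for ``$\|x\|\le r$''. Below, ``elementary'' and $\prec$ refer to
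$\mathbb L_{\kappa,\kappa}$.
\begin{enumerate}
\item[$(*)_1$] $\mathbf K$ is the class of models of a sentence of
$\mathbb L_{\kappa,\kappa}$.
\end{enumerate}
[Why? The axioms of C*-algebras, including completeness, are expressible. The
algebra generated by an $\omega$-tuple is determined by the norms of the
$*$-polynomials in the tuple with coefficients in $\mathbb Q(\sqrt{-1})$. There
are $2^{\aleph_0}<\kappa$ possibilities for these norms. So one disjunction says
that this algebra is in $\mathbf K$, and we use \ref{std}(3).]

Choose cardinals $\rho_n$ with supremum $\lambda$ such that $\rho_0=\kappa$ and
$2^{\rho_n}\le\rho_{n+1}$, and let $\lambda_n=2^{\rho_n}$. Then
$\lambda_n^{<\kappa}=\lambda_n$, so the downward L\"owenheim--Skolem theorem
holds at $\lambda_n$. Also $2^{\lambda_n}\le\lambda_{n+1}$. Let $T$ be the
$\mathbb L_{\kappa,\kappa}$-theory of a member of $\mathbf K$.
\begin{enumerate}
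\item[$(*)_2$] There are models $G_0\prec G_1\prec\cdots$ of $T$ with
$|G_n|\le\lambda_n$ such that the following holds. If $N\models T$,
$|N|\le\lambda_n$, and $M\prec N$ or $M=\emptyset$, then every elementary map
$M\to G_n$ extends to an elementary embedding $N\to G_{n+1}$.
\end{enumerate}
[Why? Given $G_n$, there are at most $2^{\lambda_n}$ such tasks up to
isomorphism. Take the union of the elementary diagram of $G_n$ and those of the
models $N$, one for each task, identifying $M$ with its image and otherwise
using disjoint sets of constants. Any fewer than $\kappa$ of these sentences can
be satisfied in $G_n$. Indeed, for each task the existential closure of their
conjunction is one formula over $M$, which is true in $N$ and hence in $G_n$.
Now use compactness and L\"owenheim--Skolem.]

Let $G_T$ be the completion of $\bigcup_nG_n$, and let $G$ be the $c_0$-sum of
the $G_T$. There are at most $2^\kappa<\lambda$ theories $T$, so $G$ has density
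$\le\lambda$. By \ref{std}(3), $G\in\mathbf K$.

Let $H\in\mathbf K$ have density $\le\lambda$ and theory $T$. Choose an
increasing sequence of $H_n\prec H$ with $|H_n|\le\lambda_n$ and with dense
union. By $(*)_2$ there is an increasing sequence of elementary embeddings
$H_n\to G_{n+1}$. Their union is an isometric $*$-homomorphism, so it extends to
an embedding of $H$ into $G_T\subseteq G$. In particular $c_0(\lambda)$ embeds,
so $G$ has density exactly $\lambda$.
\end{proof}

The cardinals not covered by Theorem \ref{main} are singular, satisfy
$\lambda<\lambda^{\aleph_0}$, and are of two kinds.

\begin{question}\label{open}
1) Is there a universal nuclear, or exact, C*-algebra in $\beth_\omega$? More
generally, is there one in a strong limit cardinal of cofinality $\aleph_0$
which is not above a strongly compact cardinal?

\noindent
2) Can the assumption $\lambda<\aleph_\lambda$ be removed from
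\ref{main}(1)(c)?
\end{question}

\end{document}
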